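\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal M}
\newcommand{\Az}{\mathsf{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{nonumbering}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Conventions}

\begin{document}

\title{Zero--cycles on Todorov surfaces via involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Laterveer's theorem that Todorov surfaces with $K^2=2$ and fundamental group $\ZZ/2\ZZ$ satisfy Voisin's conjecture on $0$--cycles. It uses one observation twice: a product of two involutions whose quotients have trivial Chow group of $0$--cycles acts as the identity on $0$--cycles. We also recover the isomorphism between the transcendental motives of such a surface and of its $K3$ quotient.
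\end{abstract}

\maketitle

\section{Intro}

According to Bloch and Beilinson, $0$--cycles should be controlled by holomorphic forms. A surface of geometric genus one has $\wedge^2H^{2,0}=0$, and Voisin has spelled out what this ought to mean for cycles:

\begin{conjecture}[Voisin \cite{V}]\label{conj}
If $S$ is a smooth projective complex surface with $p_g(S)=1$ and $q(S)=0$, then
\[ a\times a'=a'\times a\quad\hbox{in } A^4(S\times S) \]
for all $a,a'\in A^2_{hom}(S)$.
\end{conjecture}

Known cases include $K3$ double planes branched along two cubics \cite[Theorem 3.4]{V} and three families of Todorov surfaces \cite{L1}, \cite{L2}, \cite{Z}. This note gives a simpler proof of the main result of \cite{L2}:

\begin{nonumbering}[=Corollary \ref{true}]
Conjecture \ref{conj} holds for every Todorov surface $S$ with $K_S^2=2$ and $\pi_1(S)=\ZZ/2\ZZ$.
\end{nonumbering}

A Todorov surface has an involution $\iota$ whose quotient is birational to a $K3$ surface $P$. The motivic result of \cite{L2} also follows:

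\begin{nonumbering}[=Theorem \ref{main2}]
For $S$ as above, the transcendental Chow motives $t_2(S)$ and $t_2(P)$ are isomorphic.
\end{nonumbering}

The proof in \cite{L2} has three ingredients. First, $0$--cycles on $S$ and $P$ are compared by spreading out a correspondence over the whole family of surfaces; this requires a long stratification argument with higher Chow groups. Second, a theorem of Rito \cite{Ri} presents $P$ as a double plane branched along two cubics. Third, Voisin's theorem is applied to this double plane.

We use none of these. We work with the function field of a single surface, which can be read off from the equations of Catanese--Debarre \cite{CD}. An involution whose quotient has no non--zero $0$--cycle classes of degree $0$ acts as $-1$ on such classes, so a product of two such involutions acts trivially. We factor in this way first the involution $\iota$ of $S$, and then the exchange of the factors of $P\times P$. The second factorization takes place on a fourfold dominated by $P\times P$.

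The use of quotients by involutions goes back to Inose--Mizukami \cite{IM}. Our first step adapts to the quadric cone an argument given by Laterveer for bidouble planes, including Kunev surfaces \cite[Theorem 3.1]{L3} (see also \cite{GP}); there, Voisin's theorem is still needed to conclude. The second step, which replaces that theorem, appears to be new. Its fourfold is a family of the $K3$ surfaces that Inose attached to pairs of elliptic curves \cite{In}, \cite{Sh}, \cite{KK}; for a different use of these surfaces in the study of elliptic fibrations, see \cite{LW}.

\begin{convention}
Varieties are irreducible and defined over $\C$. We write $A^i(X)$ for the Chow group of codimension $i$ cycles, $A^i_{hom}(X)$ for its homologically trivial part, and add a subscript $\QQ$ for rational coefficients. For any variety $X$, we let $\Az(X)$ denote the group of $0$--cycles of degree $0$ with $\QQ$--coefficients, modulo rational equivalence, on a smooth projective model of $X$. This does not depend on the model \cite[Example 16.1.11]{F}. Quotients are taken up to birational equivalence.
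\end{convention}

\section{Preliminaries}

This section recalls the equations of our surfaces, and some standard facts on $0$--cycles and on curves of genus one.

\subsection{Todorov surfaces}

\begin{definition}[\cite{Mo}]
A smooth projective surface $S$ of general type with $p_g=1$ and $q=0$ is a {\em Todorov surface\/} if it has an involution $\iota$ such that the bicanonical map is $\iota$--invariant and $S/\iota$ is birational to a $K3$ surface $P$. We write $p\colon S\dashrightarrow P$ for the quotient map.
\end{definition}

\begin{theorem}[Catanese--Debarre {\cite[Theorems 2.8 and 2.9]{CD}}]\label{cd}
The canonical model of a Todorov surface with $K^2=2$ and $\pi_1=\ZZ/2\ZZ$ has the form $V/\tau$. Here $V\subset\PP(1,1,1,2,2)$ is an irreducible surface with at most rational double points, defined by
\[ z_i^2=f_i(x_1,x_2,x_0^2),\qquad f_i(x_1,x_2,t)=c_it^2+M_i(x_1,x_2)\,t+N_i(x_1,x_2)\qquad(i=1,2), \]
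where the constants $c_i$ are not both zero, the $M_i$ are quadratic forms, and the $N_i$ are coprime quartic forms. The involution $\tau$ acts freely on $V$, and is given by\footnote{The signs of the $z_i$ are missing from the statement printed in \cite{L2}. Without them, $\tau$ would fix the curve $x_0=0$.}
\[ [x_0:x_1:x_2:z_1:z_2]\ \mapsto\ [-x_0:x_1:x_2:-z_1:-z_2]. \]
\end{theorem}

By adjunction $K_V={\mathcal O}_V(1)$. Hence the bicanonical map of $V/\tau$ is given by the invariant forms of degree $2$, namely $x_0^2,x_1^2,x_1x_2,x_2^2$.

\subsection{Involutions and $0$--cycles}

A $0$--cycle on a smooth projective variety can be moved into any dense open subset. A dominant rational map induces a push--forward on $\Az$, and also a pull--back if it is generically finite; these are computed by taking images and preimages of general points. In particular, for the quotient $\pi\colon X\dashrightarrow X/G$ by a finite group of birational automorphisms, we have $\pi^*\pi_*=\sum_{g\in G}g_*$ and $\pi_*\pi^*=|G|$. This gives an isomorphism
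\begin{equation}\label{quot}
\pi_*\colon\ \Az(X)^G\ \xrightarrow{\ \cong\ }\ \Az(X/G).
\end{equation}

\begin{lemma}\label{inv}
Let $\sigma$ be a birational involution of $X$. Suppose that $X/\sigma$ is rational or, more generally, is fibred over a rational variety with rational general fibre. Then $\sigma$ acts as $-1$ on $\Az(X)$.
\end{lemma}

\begin{proof}
Let $f\colon Y\to Z$ be a model of the fibration, with $Y$ and $Z$ smooth projective. Choose a smooth projective multisection $i\colon Z'\to Y$, of degree $n$ over $Z$. For general $y\in Y$ we have $ny=i_*(fi)^*f_*y$, since both sides are $0$--cycles of degree $n$ on the same smooth rational fibre. So multiplication by $n$ on $\Az(Y)$ factors through $\Az(Z)=0$. By (\ref{quot}), $\sigma$ has no non--zero invariants in $\Az(X)$.
\end{proof}

\subsection{Curves of genus one}\label{genus1}

Let $C$ be a smooth curve of genus one over a field of characteristic $0$, with a non--zero regular differential $\omega$. The Jacobian of $C$ has unique Weierstrass coordinates $X,Y$ such that
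\[ Y^2=4X^3-g_2X-g_3 \]
and $dX/Y$ corresponds to $\omega$. Replacing $\omega$ by $-\omega$ replaces $(X,Y)$ by $(X,-Y)$. By uniqueness, $g_2$ and $g_3$ may be computed over any extension of the ground field. For the curve
\[ \eta^2=m_0\lambda^4+4m_1\lambda^3+6m_2\lambda^2+4m_3\lambda+m_4,\qquad \omega=\pm\, d\lambda/\eta, \]
they are the classical invariants of the quartic \cite[\S 20.6]{WW}:
\begin{equation}\label{g}
\begin{split}
g_2&=m_0m_4-4m_1m_3+3m_2^2,\\
g_3&=m_2(m_0m_4+2m_1m_3-m_2^2)-m_0m_3^2-m_1^2m_4.
\end{split}
\end{equation}

\begin{lemma}\label{rat}
Let $\alpha,\beta\in\C[u]$ have degrees at most $4$ and $6$. Suppose the surface $y^2=x^3+\alpha(u)x+\beta(u)$ is not rational. Then it is birational to $E\times\PP^1$ with $E$ an elliptic curve, and $\beta$ is a sixth power in $\C[u]$.
\end{lemma}

\begin{proof}
The discriminant is non--zero, since a singular Weierstrass cubic is rational over $\C(u)$. View $\alpha,\beta$ as binary forms of degrees $4$ and $6$. A minimal Weierstrass equation with these degrees defines a rational elliptic surface \cite[Lecture III]{Mi}. So ours is not minimal: $\alpha$ and $\beta$ are scalar multiples of $\ell^4$ and $\ell^6$ for a linear form $\ell$. Rescaling $x,y$ by $\ell^2,\ell^3$ makes the coefficients constant.
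\end{proof}

\section{Main result}

In this section, $S$ is a Todorov surface with $K_S^2=2$ and $\pi_1(S)=\ZZ/2\ZZ$. We compare $S$ with $P$, and reduce Conjecture \ref{conj} to a statement about elliptic surfaces (Proposition \ref{key}), which is proven in Section \ref{seckey}.

\begin{theorem}\label{main}
The map $p_*\colon A^2_{hom}(S)_{\QQ}\to A^2_{hom}(P)_{\QQ}$ is an isomorphism, with inverse $\frac12p^*$.
\end{theorem}

\begin{proof}
In the chart $x_2=1$ of Theorem \ref{cd}, put $u=x_1$, $t=x_0^2$ and $\zeta_i=x_0z_i$. These functions generate the field of $\tau$--invariants, so
\[ \C(S)=\C(u,t,\zeta_1,\zeta_2),\qquad \zeta_i^2=c_it^3+M_i(u,1)\,t^2+N_i(u,1)\,t. \]
As $V$ has degree $8$ over the $(u,t)$--plane, this is a biquadratic extension of $\C(u,t)$. Let $\iota_i$ be the involution with fixed field $\C(u,t,\zeta_i)$.

Both surfaces $S/\iota_i$ are rational. Indeed, if $c_i=0$, the equation for $\zeta_i$ is a smooth conic over $\C(u)$ through the point $t=\zeta_i=0$. If $c_i\ne0$, completing the cube gives an equation as in Lemma \ref{rat}, and the case $E\times\PP^1$ is excluded because $q(S)=0$.

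The involution $\iota$ fixes the function field $\C(u,t)$ of the bicanonical image, and its quotient is not rational. Hence $\iota=\iota_1\iota_2$. By Lemma \ref{inv}, $\iota$ acts trivially on $\Az(S)$, and (\ref{quot}) concludes the proof.
\end{proof}

At this point one could finish as in \cite{L2}, by quoting the theorems of Rito and Voisin. We will prove the following instead.

\begin{proposition}\label{key}
Let $P$ be a $K3$ surface birational to
\begin{equation}\label{weier}
y^2=x^3+\alpha(s^2)\,x+\beta(s^2),
\end{equation}
where $\alpha,\beta$ are polynomials of degrees at most $4$ and $6$. Then $b\times b'=b'\times b$ in $\Az(P\times P)$ for all $b,b'\in\Az(P)$.
\end{proposition}

\begin{corollary}\label{true}
For all $a,a'\in A^2_{hom}(S)$, one has $a\times a'=a'\times a$ in $A^4(S\times S)$.
\end{corollary}

\begin{proof}
We first check that $P$ has the form (\ref{weier}). With $s=\zeta_1/\zeta_2$, we have $\C(P)=\C(u,t,s)$ and $f_1-s^2f_2=0$. Write this relation as $ct^2+Mt+N=0$, where $c=c_1-s^2c_2\neq0$, and put $\eta=2ct+M$. Then $P$ is birational to
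\[ \eta^2=M^2-4cN. \]
The right--hand side is a binary quartic in $x_1,x_2$, whose coefficients have degree at most $2$ in $s^2$. Its roots are distinct, for otherwise $P$ would be covered by rational curves. So the equation defines a curve of genus one over $\C(s^2)$. This curve has a rational point, because $f_1$ and $f_2$ have a common zero in $\PP(1,1,2)$, which is not the vertex since $(c_1,c_2)\ne(0,0)$. The curve is therefore isomorphic to its Jacobian, and (\ref{g}) gives an equation (\ref{weier}).

By Theorem \ref{main}, we can write $a=p^*b$ and $a'=p^*b'$ in $\Az(S)$. Proposition \ref{key} gives
\[ a\times a'-a'\times a=(p\times p)^*(b\times b'-b'\times b)=0\quad\hbox{in }A^4(S\times S)_{\QQ}. \]
Finally, the Albanese map is injective on torsion $0$--cycles \cite{Ro} and $q(S\times S)=0$, so $A^4(S\times S)$ is torsion--free.
\end{proof}

\section{Exchanging the factors}\label{seckey}

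This section proves Proposition \ref{key}. We define a fourfold $I$ with an involution $\sigma$ acting trivially on $0$--cycles, and then map $P\times P$ to $I$ in such a way that the exchange of factors becomes $\sigma$.

Let $(s,x,y)$ and $(s',x',y')$ be the coordinates on two copies of (\ref{weier}). For a polynomial $\varphi$ in one variable, we abbreviate $\varphi(s^2)$ to $\varphi$ and $\varphi(s'^2)$ to $\varphi'$; primes never denote derivatives. Put
\[ \delta=4\alpha^3+27\beta^2,\qquad k=\C(s^2,ss'). \]
We have $\delta\ne0$ because $P$ is not rational, and $s'^2\in k$.

\subsection{The Inose fourfold}

Let $I$ be the fourfold with function field $k(r,X,Y)$, where
\begin{equation}\label{inose}
Y^2=4X^3-12\alpha\alpha'X+54\beta\beta'-\delta'r-\delta/r.
\end{equation}
This is Inose's surface for the fibres of $P$ over $s$ and $s'$ (cf. \cite[Section 2]{KK}). Let $\sigma$ be the involution of $I$ that exchanges $s$ and $s'$, sends $r$ to $1/r$, and fixes $X$ and $Y$.

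\begin{lemma}\label{trivial}
The involution $\sigma$ acts as the identity on $\Az(I)$.
\end{lemma}

\begin{proof}
View $\delta$ as a binary form of degree $12$, and write it as a product $\delta_1\delta_2$ of two sextics, to be specified below. Put $d_i=\delta_i\delta_i'$, and replace $r$ by $\rho=r\delta_2'/\delta_1$. Equation (\ref{inose}) becomes
\begin{equation}\label{sym}
Y^2=4X^3-12\alpha\alpha'X+54\beta\beta'-d_1\rho-d_2/\rho,
\end{equation}
whose coefficients are symmetric in $s,s'$. Since $\sigma$ sends $\rho$ to $d_2/(d_1\rho)$, it is the product of the two involutions
\[ \sigma_1\colon\ \rho\mapsto \frac{d_2}{d_1\rho},\qquad\qquad \sigma_2\colon\ s\leftrightarrow s', \]
each of which fixes the remaining coordinates of (\ref{sym}). It suffices to check that Lemma \ref{inv} applies to both.

Equation (\ref{sym}) is quadratic in $\rho$, and $\sigma_1$ exchanges its roots. So $I/\sigma_1$ has function field $k(X,Y)$, and is rational.

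The symmetric elements of $k$ form the field $\C(u,v)$, where $u=s^2+s'^2$ and $v=ss'$. So $I/\sigma_2$ is the hypersurface (\ref{sym}) in the coordinates $u,v,\rho,X,Y$. The identity
\begin{equation}\label{norm}
(s^2-\gamma)(s'^2-\gamma)=v^2-\gamma u+\gamma^2\qquad(\gamma\in\C)
\end{equation}
shows that $\alpha\alpha'$ has degree at most $4$ in $u$, and that $\beta\beta',d_1,d_2$ have degree at most $6$ in $u$. Hence, after rescaling $Y$, the fibres of $I/\sigma_2$ over the $(v,\rho)$--plane are surfaces as in Lemma \ref{rat}. It remains to choose $\delta_1$ so that the general fibre avoids the exceptional case of that lemma.

An elliptic $K3$ surface has at least three singular fibres. (Otherwise its period map is constant by Liouville's theorem, so each singular fibre has Euler number at most $10$, while these numbers add up to $24$.) Therefore $\delta$ has a root $\gamma_1\in\C^*$ and another root $\gamma_2\neq\gamma_1$ in $\PP^1$. Choose $\delta_1$ vanishing at both. By (\ref{norm}), for general $v$ the binary sextic $d_1$ then has two distinct roots $u=\gamma_i+v^2/\gamma_i$ (read as $\infty$ if $\gamma_i$ is $0$ or $\infty$), so it is not a sixth power. Sixth powers form a closed cone in the space of sextics. Dividing by $\rho$ and letting $\rho\to\infty$, we see that $54\beta\beta'-d_1\rho-d_2/\rho$ is not a sixth power for general $(v,\rho)$. So the general fibre is rational.
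\end{proof}

\subsection{Proof of Proposition \ref{key}}

Let $W\subset\Az(P\times P)$ be the span of the products $b\times b'$ with $b,b'\in\Az(P)$. We write $\sigma$ also for the exchange of factors on $P\times P$, which preserves $W$. We have to show that $\sigma$ acts trivially on $W$. This follows from Lemma \ref{trivial} and the next lemma.

\begin{lemma}\label{map}
There is a $\sigma$--equivariant dominant rational map $P\times P\dashrightarrow I$ whose push--forward is injective on $W$.
\end{lemma}

\begin{proof}
The map is a composition $P\times P\dashrightarrow K\dashrightarrow J\dashrightarrow I$.

\smallskip
\noindent{\em Step 1: the Kummer quotient.}
The involutions $y\mapsto-y$ and $s\mapsto-s$ of $P$ have rational quotients; for the second one, use Lemma \ref{rat} and $q(P)=0$. So both act as $-1$ on $\Az(P)$. It follows that $W$ is fixed pointwise by
\[ (y,y')\mapsto(-y,-y')\qquad\hbox{and}\qquad(s,s')\mapsto(-s,-s'). \]
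Let $K$ be the quotient of $P\times P$ by these two involutions. By (\ref{quot}), $W$ injects into $\Az(K)$.

With $w=y/y'$, the field $\C(K)$ is the function field of the plane cubic
\[ C\colon\quad F:=w^{-1}(x^3+\alpha x+\beta)-w\,(x'^3+\alpha'x'+\beta')=0 \]
over $k(w)$. This cubic is smooth: it has three distinct points at infinity, and since $\delta\delta'\neq0$, an affine singular point would make $w$ algebraic over $k$. It carries the regular differential
\[ \omega=\frac{dx}{w\,(3x'^2+\alpha')}=\frac{w\,dx'}{3x^2+\alpha}. \]
The involution $\sigma$ sends $w$ to $1/w$ and exchanges these two expressions, so it preserves $\omega$. The involution $\nu\colon w\mapsto-w$ of $K$ changes the sign of $\omega$. As $\nu$ is induced by $y\mapsto-y$ on the first factor, it acts as $-1$ on the image of $W$.

\smallskip
\noindent{\em Step 2: the Jacobian.}
Let $J$ be the Jacobian of $C$, viewed as a fourfold over $\C$, with the coordinates $X,Y$ that \S\ref{genus1} attaches to $\omega$. Let $H$ be the divisor at infinity on $C$, and define
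\[ \mu\colon K\dashrightarrow J,\qquad z\mapsto[3z-H]. \]
A general complex point $z$ of $K$ lies on a smooth cubic of the family $C$, and $\mu^{-1}(\mu(z))$ consists of its nine translates by $3$--torsion points. This divisor is linearly equivalent to $9z$ on the cubic. Hence $\mu^*\mu_*=9$, and $W$ injects into $\Az(J)$.

Both $\sigma$ and $\nu$ preserve $H$, so $\mu$ is equivariant for the involutions they induce on $J$. By the uniqueness of Weierstrass coordinates, these are
\begin{equation}\label{act}
\begin{split}
\sigma&\colon\ (s,s',w,X,Y)\mapsto(s',s,1/w,X,Y),\\
\nu&\colon\ (s,s',w,X,Y)\mapsto(s,s',-w,X,-Y).
\end{split}
\end{equation}

We claim that the equation of $J$ is (\ref{inose}) with $r=w^2$. This is known \cite{KK}, but we check it because the normalization of $\omega$ matters. Over $\bar k$, choose roots $e$ and $e'$ of the two cubic polynomials in $F$, and substitute $x=e+\xi$ and $x'=e'+\lambda\xi$. Then $F=\xi G$, where
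\[ G=(w^{-1}-w\lambda^3)\,\xi^2+3(w^{-1}e-we'\lambda^2)\,\xi+w^{-1}(3e^2+\alpha)-w\lambda(3e'^2+\alpha'). \]
Put $\eta=\partial G/\partial\xi$. Taking residues in $dx\wedge dx'/F=d\xi\wedge d\lambda/G$ gives $\omega=\pm\,d\lambda/\eta$. On $C$, the function $\eta^2$ equals the discriminant of $G$ with respect to $\xi$. This is the quartic in $\lambda$ with
\begin{gather*}
m_0=-w^2(3e'^2+4\alpha'),\qquad m_1=3e^2+\alpha,\qquad m_2=-3ee',\\
m_3=3e'^2+\alpha',\qquad m_4=-w^{-2}(3e^2+4\alpha).
\end{gather*}
We have $m_0m_4+2m_1m_3-m_2^2=18(e^2+\alpha)(e'^2+\alpha')$. We also have $\beta=-e(e^2+\alpha)$ and $\delta=(3e^2+4\alpha)(3e^2+\alpha)^2$, and likewise with primes. So (\ref{g}) gives
\[ g_2=12\alpha\alpha',\qquad g_3=-54\beta\beta'+\delta'w^2+\delta w^{-2}, \]
as claimed.

\smallskip
\noindent{\em Step 3: descent to $I$.}
By the claim, $I$ is the quotient of $J$ by $(w,Y)\mapsto(-w,Y)$, and by (\ref{act}) the quotient map is $\sigma$--equivariant. The involution $(w,Y)\mapsto(-w,Y)$ is the product of $\nu$ and of $Y\mapsto-Y$. We know that $\nu$ acts as $-1$ on the image of $W$. So does $Y\mapsto-Y$, by Lemma \ref{inv}, because its quotient has function field $k(w,X)$. The image of $W$ is therefore fixed by the product, and injects into $\Az(I)$ by (\ref{quot}).
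\end{proof}

\begin{remark}
The statement of Proposition \ref{key} is essentially Voisin's \cite[Theorem 3.4]{V}. Indeed, a $K3$ double plane branched along two cubics $F_1,F_2$ is birational to $F_1=s^2F_2$, whose Weierstrass form is of type (\ref{weier}). The idea of slicing a fourfold into threefolds stable under the exchange of factors (here, by fixing $v=ss'$) is also taken from her argument.
\end{remark}

\section{Motives}

In this section we deduce the motivic statement from Theorem \ref{main}. For a smooth projective surface $T$ with $q(T)=0$, Kahn--Murre--Pedrini define a motive $t_2(T)=(T,\pi_T,0)$ in the category $\MM_{\rm rat}$ of Chow motives with $\QQ$--coefficients. We need two of its properties \cite[Proposition 7.2.3 and Theorem 7.4.3]{KMP}. The idempotent $\pi_T$ projects $A^2(T)_{\QQ}$ onto $A^2_{hom}(T)_{\QQ}$. Also, $\pi_T\circ\Xi\circ\pi_T=0$ whenever $\Xi\in A^2(T\times T)_{\QQ}$ is supported on $D\times T$ for a divisor $D$.

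\begin{theorem}\label{main2}
For every Todorov surface $S$ with $K_S^2=2$ and $\pi_1(S)=\ZZ/2\ZZ$, the closure $\Gamma$ of the graph of $p\colon S\dashrightarrow P$ induces an isomorphism $t_2(S)\cong t_2(P)$ in $\MM_{\rm rat}$.
\end{theorem}

\begin{proof}
Put $\phi=\pi_P\circ\Gamma\circ\pi_S$ and $\psi=\frac12\,\pi_S\circ{}^t\Gamma\circ\pi_P$. By Theorem \ref{main}, the correspondence $\Xi=\psi\circ\phi-\pi_S$ acts as zero on $A^2(S)_{\QQ}$. By Bloch--Srinivas (\cite{BS}, \cite[Theorem 3.1]{Vo}), any such correspondence is supported on $D\times S$ for some divisor $D$. Hence $\Xi=\pi_S\circ\Xi\circ\pi_S=0$. The same argument on $P$ gives $\phi\circ\psi=\pi_P$.
\end{proof}

\section{Speculation}

We end with a possible extension, which is neither proven nor used here.

\begin{remark}
The fourfold $I$ and the factorization $\sigma=\sigma_1\sigma_2$ make sense for any elliptic $K3$ surface with a section. One takes $k=\C(s,s')$, and splits the discriminant into two factors of degree $12$. The fibres of $I/\sigma_2$ over the $\rho$--line are then hypersurfaces of degree $12$ in $\PP(1,1,1,4,6)$. Since the weights add up to $13$, one expects the general such fibre to be rationally connected. An analysis of the singularities of these threefolds might therefore yield Conjecture \ref{conj} for all elliptic $K3$ surfaces with a section.
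\end{remark}

\end{document}
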